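# Three- and four-colour Ramsey numbers of bipartite graphs with small bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a connected bipartite graph on $n$ vertices with bounded degree, bandwidth $o(n)$ and class sizes $t_1\le t_2$. Mota, Sárközy, Schacht and Taraz proved that $R_3(H)=(2+o(1))n$ if $H$ is balanced. We remove the balance condition by proving $R_3(H)=t_1+3t_2+o(n)$. We also prove that $R_4(H)=(3+o(1))n$ for balanced $H$. In particular, the four-colour Ramsey numbers of paths and even cycles are $(3+o(1))n$. The previous upper bound was $(3.5+o(1))n$.

## 1. Introduction

Let $R_k(H)$ be the least $N$ such that every $k$-colouring of the edges of $K_N$ contains a monochromatic copy of $H$. An $n$-vertex bipartite graph is a *$(\beta,\Delta)$-graph* if it has maximum degree at most $\Delta$ and its vertices can be numbered $1,\dots,n$ so that $|i-j|\le\beta n$ for every edge $ij$. Throughout, $t_1\le t_2$ are the class sizes of a bipartition of $H$.

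### Previous results

Mota, Sárközy, Schacht and Taraz [11] proved that $R_3(H)\le(2+o(1))n$ for $(o(1),\Delta)$-graphs with $t_2-t_1=o(n)$. This extended, asymptotically, the three-colour theorems for paths and even cycles [1, 4, 6]. For trees they noted the lower bound $t_1+3t_2-2$.

For unbalanced $H$, their theorem gives $R_3(H)\le4t_2+o(n)$ after adding isolated vertices. For trees, $R_k(H)\le(k+o(1))n$ is also known [3].

For four colours the asymptotics were open even for paths. The best bounds I know of for paths and even cycles with $k\ge4$ colours are the lower bound $(k-1+o(1))n$ [12] and the upper bound $(k-\frac12+o(1))n$ of Knierim and Su [9].

### New results

In the following theorems, $\Delta$, $\gamma>0$ and the number of colours are fixed, $\beta>0$ is sufficiently small, $n$ is sufficiently large, and $H$ is any $n$-vertex $(\beta,\Delta)$-graph.

**Theorem 1.** $R_3(H)\le t_1+3t_2+\gamma n$. If $H$ is connected, then $R_3(H)\ge t_1+3t_2-2$.

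**Theorem 2.** $R_4(H)\le 6t_2+\gamma n$. If $H$ is connected, then $R_4(H)\ge3n-8$. In particular, $R_4(H)=(3+o(1))n$ for paths, even cycles and two-dimensional grids on $n$ vertices.

**Theorem 3.** If $k\ge3$ and $t_2\ge4k^4t_1$, then $R_k(H)\le t_1+kt_2+\gamma n$. If $H$ is connected and $k$ is odd, then $R_k(H)>t_1+k(t_2-1)$.

Bounded-degree planar graphs have bandwidth $o(n)$ [2]. So Theorem 1 determines $R_3$ asymptotically for all connected bipartite planar graphs of bounded degree, including trees.

The new content is in the upper bounds. The lower bounds come from standard constructions.

* For odd $k$, take sets $V_i$ ($i\in\mathbb Z_k$) of size $t_2-1$ and a set $V_*$ of size $t_1$. Use colour $i+j$ between $V_i$ and $V_j$, also when $i=j$. Use colour $2i$ between $V_*$ and $V_i$, and any colours inside $V_*$. Every monochromatic component has $n-1$ vertices or is $K_{t_2-1,t_2-1}$. For $k=3$ this is the construction in [11].
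* For four colours, replace each point of the affine plane of order $3$ by $\lfloor(n-1)/3\rfloor$ vertices and colour by parallel classes. Every monochromatic component has fewer than $n$ vertices.

### Method and credit

We reduce to a weighted problem by a fractional form of Łuczak's connected matching method (see [4]). Unbalanced matchings of this kind appear in [3, 7]. The passage from almost complete to complete graphs follows an idea of Letzter [10]. Our partition of a component into three sets resembles that in [9].

The main new step is an eigenvalue count for four colours. It was motivated by Füredi's dimension argument for fractional matchings [5]. The external tools are Szemerédi's regularity lemma (see [8]), linear programming duality and the weighted König theorem. The last of these says that in a bipartite graph the minimum weight of a fractional vertex cover is attained by a vertex cover.

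## 2. Templates

Let $V$ be a finite set of *points* with positive weights $w_v$. For $X\subseteq V$, we write $|X|$ for its total weight.

Let $0<a\le b$ and $\theta=b/a$. Suppose that in each of $k$ colours we are given:

* a partition of $V$ into *parts*, each of which is either *plain* or *split* into two sides;
* a *role* $S$, $D$ or $I$ for every point.

For a part or side $X$, let $S(X),D(X),I(X)$ be its points with the respective roles in that colour. Put $T(X)=S(X)\cup D(X)$.

Two points, possibly equal, are *adjacent* in a colour if they lie in the same part, on opposite sides if it is split, and either one has role $S$ or both have role $D$.

This structure is an *$(a,b)$-template* if every two points, equal or not, are adjacent in some colour, and
$$|T(C)|+\theta|S(C)|\le a+b\quad\text{for every plain part }C,$$
$$|T(X)|+\theta|S(X')|\le b\quad\text{for every side }X\text{ with opposite side }X'.$$

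The $k$ neighbourhoods of any point cover $V$. In the colour of $C$, the neighbours of a point of $D(C)$ lie in $T(C)$, and those of a point of $I(C)$ lie in $S(C)$. Every part satisfies $|T(C)|+\theta|S(C)|\le2b$, so
$$|T(C)|\le2b,\qquad |S(C)|+\tfrac12|D(C)|\le b,\qquad |S(C)|\le\frac{2ab}{a+b}\le\frac{a+b}2.\tag{1}$$

**Proposition 4.** Given $k,\Delta$ and $0<\eta<1/2$, there are $\beta>0$ and $n_0$ with the following property. Let $H$ be a $(\beta,\Delta)$-graph on $n\ge n_0$ vertices. Let $t_1+\eta n\le a\le b\le2n$ and $t_2+\eta n\le b$. If every $k$-colour $(a,b)$-template has weight at most $W$, where $n\le W\le4kn$, then $R_k(H)\le W+\eta n$.

**Proposition 5.** The weight of a $k$-colour $(a,b)$-template is at most

1. $a+3b$, if $k=3$;
2. $6b$, if $k=4$ and $a=b$;
3. $a+kb$, if $k\ge3$ and $b\ge3k^4a$.

Theorems 1 and 3 follow by taking $a=t_1+\eta n$ and $b=t_2+\eta n$ with $\eta$ small. Theorem 2 follows by taking $a=b=t_2+\eta n$.

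## 3. Proof of Proposition 4

Colour $K_N$, where $N=\lfloor W+\eta n\rfloor\le5kn$. Choose $\varepsilon$ small in terms of $k,\Delta,\eta$. The multicolour regularity lemma gives $m$ disjoint clusters of equal size $L$, where $1/\varepsilon\le m\le M=M(\varepsilon,k)$. They cover all but $\varepsilon N$ vertices, and all but $\varepsilon m^2$ pairs of clusters are $\varepsilon$-regular in every colour. Note that $L\ge n/(2M)$.

Form the reduced graph by giving each regular pair a colour in which it has density at least $1/k$. Give each cluster weight $L$.

Let $C$ be a monochromatic component of the reduced graph. If $C$ is not bipartite, its *arc system* consists of both orientations of every edge. If $C$ is bipartite, it has two arc systems, each directing all edges from one side to the other. A *packing* is a function $\lambda\ge0$ on an arc system such that every cluster $v$ satisfies
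$$a\sum_u\lambda(vu)+b\sum_u\lambda(uv)\le L.$$

### Step 1. Some packing has total value 1

Suppose not. By duality, each arc system has a function $y\ge0$ on the clusters of $C$ with $L\sum y_v<1$ and $ay_u+by_v\ge1$ for all arcs $uv$. We turn each component into a part that satisfies the template inequalities and in which all its edges are adjacencies.

*Non-bipartite $C$.* Put $z=(a+b)y$ and choose $\tau\in(0,1)$ uniformly at random. Let $I=\{z<1-\tau\}$ and $S=\{z>1+\theta\tau\}$, and let $D$ be the rest.

If $v\in I$ and $uv$ is an edge, then $az_u\ge a+b-bz_v>a+b\tau$, so $u\in S$. At each cluster, the expectation of $1_{S\cup D}+\theta1_S$ is at most $z$. Thus some $\tau$ makes $C$ a valid plain part.

*Bipartite $C$, with sides $X,X'$.* By König's theorem there are vertex covers $P\cup P'$ and $Q\cup Q'$, with $P,Q\subseteq X$ and $P',Q'\subseteq X'$, such that
$$|P|/a+|P'|/b<1,\qquad |Q|/b+|Q'|/a<1.$$
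Choose each to minimise its displayed cost.

The sets $(P\cap Q)\cup(P'\cup Q')$ and $(P\cup Q)\cup(P'\cap Q')$ are also covers. As $a\le b$, the sum of their respective costs is no larger, so they are optimal too. Hence we may assume $P\subseteq Q$ and $Q'\subseteq P'$. Now $S=P\cup Q'$ and $D=(Q\setminus P)\cup(P'\setminus Q')$ make $C$ a valid split part.

Next make every part of weight at most $a+b$ plain, with all roles $D$. Merge two such parts of the same colour whenever their total weight is at most $a+b$. Since $a+b\ge n$, each colour then has at most $p=10k+1$ parts.

The *type* of a cluster records its part, side and role in every colour. There are at most $(6p)^k$ types. Delete the clusters of each type that occurs at most $2\sqrt\varepsilon m$ times.

Any two remaining types, equal or not, span more than $\varepsilon m^2$ pairs of clusters, and hence a regular pair. Adjacency depends only on types, so what remains is a template. Its weight is at least $(1-\varepsilon-2\sqrt\varepsilon(6p)^k)N>W$, a contradiction.

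### Step 2. A homomorphism

Let $\lambda$ be a packing of value $1$ in a component $C$. Choose $q$ large in terms of $M,\eta$, and then choose $\beta$ small. Put $B=\lceil\beta n\rceil$.

Cut the bandwidth order of $H$ into $q$ almost equal intervals. For each interval independently, choose an arc according to $\lambda$. Map the interval's vertices in the first class to the tail of this arc, and those in the second class to its head.

We have $t_1\le(1-\eta/2)a$ and $t_2\le(1-\eta/2)b$. So the load of each cluster has mean at most $(1-\eta/2)L$ and variance at most $4n^2/q$. By Chebyshev's inequality, some choice has all loads at most $(1-\eta/3)L$.

Suppose consecutive intervals receive arcs $uv$ and $u'v'$. Either $C$ is non-bipartite, or $v,u'$ lie on opposite sides. So there is an odd walk from $v$ to $u'$ of length less than $2M$. Extend it to a walk $z_0z_1\dots z_{2\ell+1}$ starting with $uv$ and ending with $u'v'$, where $\ell\le M$.

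For $j=1,\dots,2\ell$, remap the $j$th segment of $B$ vertices of the later interval to $\{z_j,z_{j+1}\}$. Send the first class to the even index and the second class to the odd index. Do this for all consecutive intervals.

By the bandwidth condition, the result is a homomorphism $\varphi:H\to C$. At most $2MqB$ vertices were moved, so all loads are at most $(1-\eta/4)L$.

### Step 3. The embedding

Embed the vertices $1,\dots,n$ in order, in the colour of $C$. Let $F_j$ be the set of vertices of the cluster $\varphi(j)$ not used for indices less than $j-B$. It has at least $\eta L/4$ elements, and it is determined before any neighbour of $j$ is embedded.

The *candidates* for $j$ are the elements of $F_j$ joined to the images of all its embedded neighbours. We maintain that $j$ has at least $(2k)^{-\ell}\eta L/4$ candidates when $\ell$ of its neighbours are embedded.

When we embed $i$, at most $B$ of its candidates are already used. By regularity, at most $\Delta\varepsilon L$ would violate the invariant for a later neighbour. Since $(2k)^{-\Delta}\eta L/4>B+\Delta\varepsilon L$, a valid choice remains. ∎

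## 4. Three colours: proof of Proposition 5(1)

Suppose $N=|V|>a+3b$. The symbols $C_1,C_2,C_3$ denote parts of three different colours. We write $S_i=S(C_i)$ and so on, and $U=V\setminus(S_1\cup S_2\cup S_3)$. The following facts hold for every choice of these parts.

**(A)** *Some point of $U$ lies in at most one $D_i$.* Otherwise (1) gives $N\le\sum_i(|S_i|+|D_i|/2)\le3b$.

**(B)** *$V\ne T_1\cup S_2\cup S_3$.* By (1), this union has weight at most $a+3b$. It follows that *every point of $U\cap C_1\cap C_2\cap C_3$ lies in at least two $D_i$*.

**(C)** *If all pairs in $P\times P'$ are adjacent within a part $C$, then $P\subseteq S(C)$, or $P'\subseteq S(C)$, or $P\cup P'\subseteq T(C)$.* This is immediate from the definition.

**(D)** *$V\ne T_1\cup T_2$.* Otherwise $N\le4b-\theta(|S_1|+|S_2|)$, so $|S_1|+|S_2|<a$. Then $P=D_1\setminus T_2$ has weight at least $N-2b-|S_1|>b$. Likewise $P'=D_2\setminus T_1$ has weight more than $b$. All pairs in $P\times P'$ must be adjacent in the third colour, hence within one part. This contradicts (C) and (1).

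**(E)** *$V\setminus(S_1\cup S_2)\not\subseteq C_1\cap C_2$.* Otherwise (D) gives a point $u\in I_1\cap I_2$. Its part $C_3$ in the third colour contains $V\setminus(S_1\cup S_2)$. Thus $U\subseteq C_1\cap C_2\cap C_3$, contrary to (A) and (B).

We now follow the well-known classification of the components of a three-coloured complete graph, which we rederive in Case 3.

**Case 1: some part $C_1$ equals $V$.** Take a point of $I_1$, with other parts $C_2,C_3$. Then $V'=V\setminus S_1\subseteq C_2\cup C_3$. By (E), both $V'\setminus C_2$ and $V'\setminus C_3$ are nonempty. Pairs between these sets can be adjacent only in the first colour, so both sets lie in $D_1$.

Hence $I_1\subseteq C_2\cap C_3$. By (B), the set $U\cap I_1$ is nonempty and lies in $D_2\cap D_3$. Adjacency to one of its points forces $U\subseteq D_2\cup D_3$. So every point of $U$ lies in two $D_i$, contrary to (A).

**Case 2: there are $C_1,C_2,C_3$ such that every point lies in at least two of them.** Take $v$ as in (A). By (B) and symmetry, we may assume $v\notin C_3$ and $v\in C_1\cap I_2$. Adjacency to $v$ gives $C_3\subseteq T_1\cup S_2$, so $V\setminus C_1\subseteq S_2$.

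By (B) there is a point $u\notin T_1\cup S_2$. It is outside $C_3$, so it lies in $I_1\cap C_2$. Adjacency to $u$ gives $C_3\subseteq S_1\cup T_2$, so $V\setminus C_2\subseteq S_1$. This contradicts (E).

**Case 3: neither of these holds.** Take a heaviest part $C_1$, and a part $C_2$ meeting both $C_1$ and its complement. The sets $C_1\setminus C_2$ and $C_2\setminus C_1$ are nonempty and completely adjacent in the third colour.

As Case 2 fails, $V\setminus(C_1\cup C_2)$ is nonempty. It is completely adjacent to $C_1\cap C_2$ in the third colour. As Case 1 fails, the two resulting parts of the third colour are distinct.

The colour between any two of these four sets is now forced. So $V$ is partitioned into nonempty sets $P_0,\dots,P_3$ such that, for $i\ne j$, the set $P_i\cup P_j$ is a part within which all pairs in $P_i\times P_j$ are adjacent.

Suppose all $|P_i|\le b$. Then all $|P_i|>a$. Since points are adjacent to themselves, some part $P_i\cup P_j$ is plain. Its $S$-set has weight at most $a$, so (C) gives $|P_i|+|P_j|\le a+b$. Thus $N\le a+3b$, a contradiction.

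So assume $|P_0|>b$, and now put $C_j=P_0\cup P_j$ for $j=1,2,3$. If $P_j\not\subseteq S_j$, then $C_j=T_j$ by (C). In that case $C_j$ is not split, as $P_0$ would lie in one side, and so $|P_0|+|P_j|\le a+b$. Together with (1), this shows that $|P_j|\le(a+b)/2$ for $j=1,2,3$.

Therefore $P_j\not\subseteq S_j$ for some $j$ would give $N\le2(a+b)$, which is false. Hence $U\subseteq P_0$, contrary to (A) and (B). ∎

## 5. Four colours: proof of Proposition 5(2)

### 5.1 Normal form

Scale so that $a=b=1$. By (1), we may make all parts plain. The condition on a part is then $2|S|+|D|\le2$.

Suppose a template has weight more than $6$. Scale its weights to total $6$, which makes all these inequalities strict. Perturb the weights, keeping their total, so that no set has weight exactly $2$. Then scale up very slightly. We obtain a template of weight $N>6$ in which every part of weight more than $2$ has weight more than $N/3$.

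Call such parts *big*, and call the others *cliques*. **Each colour has at most two big parts.** We make three changes, none of which destroys an adjacency.

* Give all points of cliques role $D$.
* Merge two cliques of the same colour whenever their total weight is at most $2$.
* In each big part, move weight from $I$ to $D$ until $2|S|+|D|=2$, dividing a point into two copies if necessary.

For a big part $C$, we write $s,d,e$ for the weights of $S,D,I$. Thus $d=2-2s$ and $e>s$. We write $\int_Xf=\sum_{v\in X}w_vf(v)$, omitting $X$ if $X=V$. For any part, the function $y_C=1_{S(C)}+\frac121_{D(C)}$ is a fractional cover of its adjacencies, and $\int y_C\le1$.

A neighbourhood has weight at most $2$ for role $D$, and at most $1$ for role $I$. Since $N>6$,
$$\text{a point with no role }S\text{ has role }D\text{ in at least three colours.}\tag{2}$$

### 5.2 Lone points

A point is *lone* if it has role $S$ in one colour and role $I$ in the other three.

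If lone points exist, fix one, and number the colours $0,1,2,3$ so that it has role $S$ in colour $0$. We call colour $0$ *special*. Let $C_0,\dots,C_3$ be the parts of this point, $S_i=S(C_i)$ and $Z=V\setminus C_0$. Then
$$Z\subseteq S_1\cup S_2\cup S_3,\qquad\text{so}\quad |C_0|>3.\tag{3}$$

**Lemma 6.** All lone points lie in $S_0$. Every point of $Z$ has role $S$ in one of the colours $1,2,3$, and role $S$ or $D$ in another of them.

*Proof.* By (3), it suffices to show that no point $v\notin T(C_0)$ has the roles $S,I,I$, in some order, in colours $1,2,3$. Suppose that $v\in I(L_1)\cap I(L_2)\cap S(L_3)$, where $L_i$ has colour $i$. Let $\Sigma$ be the set of points with role $S$ in colour $1$ or $2$.

If $v\in C_0$, then
$$V=S_0\cup S(L_1)\cup S(L_2)\cup L_3.\tag{4}$$
If $v\in Z$, then $L_3=C_3$ by (3), and the colour-$0$ neighbours of $v$ lie in $Z\subseteq L_3\cup\Sigma$. In both cases $V=S_0\cup L_3\cup\Sigma$. With (3), this shows that
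$$\text{points outside }S_0\cup S(L_3)\cup\Sigma\text{ lie in }C_0\cap L_3\text{ and have no role }S.\tag{5}$$

Consider $C_0$, $L_3$ and the big parts of colours $1,2$. These are at most six parts, so their functions $y_C$ sum to less than $1$ at some point $u$. By (5) and (2), $u$ lies in cliques $Q_1,Q_2$ of colours $1,2$, and $u\in D(E)\cap I(F)$, where $\{E,F\}=\{C_0,L_3\}$. Hence
$$V=Q_1\cup Q_2\cup\Omega,\qquad \Omega=T(E)\cup S(F),\qquad |\Omega|\le3-\tfrac12|D(F)|.$$

The sets $B_i=Q_i\setminus\Omega$ are disjoint. Indeed, by (5) and (2), a common point would lie in $I(E)\cap D(F)$. Then every point outside $Q_1\cup Q_2$ would lie in both $\Omega$ and $S(E)\cup T(F)$, and so have $y_E+y_F\ge1$. That would give $N\le6$.

Delete $D(F)$ from whichever of $B_1,B_2$ contains less of it. We still have $|B_1|+|B_2|>3$, so each $|B_i|>1$. No pair in $B_1\times B_2$ is adjacent in colour $1$ or $2$, or within $C_0$ or $L_3$. Moreover:

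* If $v\in Z$, then by (3) the pairs adjacent in colour $0$ lie in $S_2\times S_1$.
* If $v\in C_0$, then by (4) the pairs adjacent in colour $3$ lie in $S(L_2)\times S(L_1)$.

So there are sets $B_i'\subseteq B_i$ of weight at most $1$ such that all pairs in $(B_1\times B_2)\setminus(B_1'\times B_2')$ are adjacent in one fixed colour. These pairs form a connected bipartite graph, which therefore lies in one part. By König's theorem it has a vertex cover of weight at most $1$.

But each of its covers contains $B_1$, or $B_2$, or $(B_1\setminus B_1')\cup(B_2\setminus B_2')$. All three sets have weight more than $1$, a contradiction. ∎

### 5.3 A quadratic form for each colour

Write $f[X]=\int_Xf$. A quadratic form on $\mathbb R^V$ can be written uniquely as $F(f)=\sum_{u,v}w_uw_vF(u,v)f(u)f(v)$ with $F(u,v)$ symmetric. Its *diagonal* is the function $F(v,v)$. For example, $f[X]^2$ has diagonal $1_X$. We use the elementary inequality
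$$2f[X]f[Y]\le|Y|\int_Xf^2+|X|\int_Yf^2,\tag{6}$$
also with $X=Y$.

Fix a colour. Let $A$ be the form of its $0/1$ adjacency matrix, and let $\deg v$ be the weight of the neighbourhood of $v$.

**Lemma 7.** There are a quadratic form $F$ with diagonal $\alpha$, functions $g\ge\deg$ and $\pi$ on $V$, and an integer $\rho\ge0$ such that:

1. $F(f)-A(f)\le\int(g-\deg)f^2$ for all $f$.
2. $F\le0$ on a subspace defined by $f[V]=0$ and $\rho$ further linear equations.
3. The *profit* $\int(2-g+\pi)$ is at least $\rho+1$.
4. Every point has one of the labels below, subject to the exception after the table. In the special colour, all lone points have label $\mathsf s^*$.

| label | role | $\alpha$ | $\pi$ | further property |
|---|---|---|---|---|
| $\mathsf s$ | $S$ | $1$ | $0$ | |
| $\mathsf s^*$ | $S$ | $3/2$ | $-1/10$ | |
| $\mathsf i$ | $I$ | $0$ | $0$ | $g\le1$ |
| $\mathsf f$ | $D$ | $1$ | $g/4$ if $g>3/2$, otherwise $1/2$ | $g\le2$ |
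| $\mathsf p$ | $D$ | $3/4$ | $9/40$ | $g\le2$ |
| $\mathsf p_0$ | $D$ | $3/4$ | $0$ | |
| $\ell$ | $D$ or $I$ | $-2/3$ | $-3/2$ | $\deg<1/2$ |
| $\ell_0$ | $D$ | $0$ | $-3/2$ | |

The exception is that, in the special colour, some labels on $Z$ with $\alpha\in\{1,3/4\}$ may be *boosted*. This replaces $\pi$ by $4/5$ if $\alpha=1$, and by $11/20$ if $\alpha=3/4$.

*Proof.* We have $A=\sum_CA_C$, summed over the parts of this colour. A clique of weight $q$ has $A_C=f[C]^2$ and $\int_C(2-\deg)=q(2-q)$. A big part has
$$A_C=2f[S]f[C]-f[S]^2+f[D]^2,\qquad \int_C(2-\deg)=s^2+d(s+e).$$
We replace each $A_C$ by a form $F_C$, and choose $g$ so that item 1 holds for this part. Unless stated otherwise, $g=\deg$.

**The standard treatment.** This divides a part into *loose* points, labelled $\ell$, and at most one *block* $K$. It ensures $F_C\le f[K]^2$, or $F_C=0$ if there is no block. The profit on the part will be at least its number of blocks. The diagonal $-2/3$ on loose points is supplied later.

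*(a) A clique of weight $q<1/2$.* All points are loose, and $F_C=0$. The profit is $q(\frac12-q)\ge0$.

*(b) A clique of weight $q\ge1/2$.* The block is $C$, the labels are $\mathsf f$, and $F_C=A_C$. The profit is $1+(2-q)(q-\frac12)$ if $q\le3/2$, and $1+(2-q)(\frac34q-\frac12)$ otherwise. Both are at least $1$.

*(c) A big part with $s+e\le2/5$.* The block is $T$, and $F_C=f[T]^2$. Label $S,D,I$ by $\mathsf s,\mathsf f,\ell$. Since $F_C-A_C=-2f[S]f[I]$, by (6) we may take $g-\deg=e1_S+s1_I$. On $D$ we have $g=2-s>3/2$. The profit is
$$s^2+d(s+e)-2se+\tfrac14d(2-s)-\tfrac32e=1+\tfrac12\big(s-s^2+e(1-8s)\big).$$
The bracket is linear in $e$. It is nonnegative at $e=0$, and at $e=\frac25-s$ it equals $7s^2-\frac{16}5s+\frac25>0$.

*(d) A big part with $s+e>2/5$.* The block is $C$. Label $S$ by $\mathsf s$ and $I$ by $\mathsf i$, and put
$$F_C=f[C]^2-\big(f[I]+\tfrac12f[D]\big)^2,\qquad\text{so that}\quad F_C-A_C=f[I]f[D]-\tfrac14f[D]^2.$$

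If $e\ge d/2$, label $D$ by $\mathsf p_0$. The difference vanishes if $d=0$. Otherwise it is at most $\frac d{2e}f[I]^2+(\frac e{2d}-\frac14)f[D]^2$. So we may take $g-\deg=\frac d21_I+(\frac e2-\frac d4)1_D$. Then $g=1$ on $I$, and the profit is $s^2+ds+d^2/4=1$.

If $e<d/2$, label $D$ by $\mathsf p$. The difference is at most $f[I]^2$, so we may take $g-\deg=e1_I$. Then $g<1$ on $I$. Put $u=1-s-e\in(0,3/5)$, and note that $d\ge1+u$ because $e>s$. The profit is
$$1-u^2+\tfrac9{40}d\ \ge\ 1-u^2+\tfrac9{40}(1+u)\ \ge\ 1.$$

**The starred treatment.** For a big part we may instead take
$$F_C=A_C+\tfrac12f[S]^2\le2f[C]^2+f[D]^2,\qquad g-\deg=\tfrac s21_S,$$
with labels $\mathsf s^*,\mathsf f,\mathsf i$ on $S,D,I$. Its profit is at least
$$P^*=\tfrac12s^2-\tfrac1{10}s+d(|C|-d).$$
The *reduced* starred treatment subtracts $f[D]^2$ from this form and labels $D$ by $\ell_0$. It has $F_C\le2f[C]^2$ and profit $P^*-\frac32d$.

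We now assemble the form for the whole colour.

**Case I: some part $C$ has $z=|V\setminus C|<4/5$.** If the colour is special, then $C=C_0$ by (3). The other three colours form a template on $I(C)$, so $e\le4$ by Proposition 5(1). From $6<N=z+2-s+e$ we get $s<z$. By the merging rule, $V\setminus C$ is a single clique.

Give $C$ the starred treatment, label $V\setminus C$ by $\mathsf f$, and let $F=F_C+f[V\setminus C]^2$. The equations $f[C]=f[D]=0$ give item 2 with $\rho=2$. Since $|C|-d>4+2s-z$, the profit is at least
$$P^*+z(2-z)\ge8-\tfrac{41}{10}s-\tfrac52s^2-(z-s)^2\ge8-\tfrac{41}{10}z-\tfrac52z^2>3.$$

In the other two cases, let $R$ be the set of loose points, and put
$$F=\sum_CF_C-\tfrac23f[R]^2.$$

**Case II: Case I fails, and the colour is not special.** Give every part the standard treatment. At most one part has type (a), so there are $c\ge2$ blocks. The profit is at least $c$.

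Impose $f[K_1]=f[K_2]$ for two blocks, and $f[K]=0$ for all other blocks. With $f[V]=0$, these $\rho=c-1$ equations give $\sum_CF_C\le\frac12f[R]^2$. Hence $F\le0$.

**Case III: Case I fails, and the colour is special.** Give the parts in $Z$ the standard treatment, producing $c-1$ blocks, say. Since $|Z|\ge4/5$, the merging rule shows that one of these parts has weight at least $4/5$. Let $K_1$ be its block, and boost all labels of this part with $\alpha>0$.

The profit on this part becomes at least $8/5$. For a clique it is $q(2-q)+\frac45q$ with $\frac45\le q\le2$. For a big part, boosting adds at least $\frac45s+\frac3{10}d\ge\frac35$.

Now let $s,d$ refer to $C_0$, and recall that $|C_0|>3$.

* If $d<1$, give $C_0$ the reduced starred treatment. Its profit is at least $(\frac25-\frac9{20}d)+d(\frac32-d)\ge\frac25$. The total profit is at least $c$.
* If $d\ge1$, give $C_0$ the starred treatment and impose $f[D(C_0)]=0$. Its profit is at least $d(3-d)-\frac1{10}>\frac75$. The total profit is at least $c+1$.

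In both cases, also impose $f[K_1]=2f[C_0]$, and $f[K]=0$ for the other $c-2$ blocks. Thus $\rho=c-1$ or $\rho=c$, respectively. With $f[V]=0$, we get $f[C_0]=-\frac13f[R]$ and
$$\sum_CF_C\le2f[C_0]^2+f[K_1]^2=\tfrac23f[R]^2.$$
Hence $F\le0$. ∎

### 5.4 Counting eigenvalues

Apply Lemma 7 to each colour $i$, and put
$$G(f)=\sum_iF_i(f)-f[V]^2,\qquad h=\sum_i\alpha_i-1,\qquad r=\sum_ig_i-N,$$
$$\pi=\sum_i\pi_i,\qquad \rho=1+\sum_i\rho_i.$$

Every pair of points is adjacent in some colour. So the symmetric matrix $\sum_iA_i(u,v)-1$ has nonnegative entries, and its weighted row sums are $\sum_i\deg_i-N$. Hence $r\ge0$. Using $2f(u)f(v)\le f(u)^2+f(v)^2$ and Lemma 7(1), we obtain
$$G(f)\le\int rf^2.\tag{7}$$
The diagonal of $G$ is $h$, so (7) implies $r>0$ on $V_+=\{h>0\}$. Let $\psi=h/r$ on $V_+$, and $\psi=0$ elsewhere.

Restrict $G$ to functions supported on $V_+$, and use the coordinates $\sqrt{w_vr(v)}\,f(v)$. The resulting symmetric matrix has trace $\int\psi$. By (7), its eigenvalues are at most $1$. By Lemma 7(2), $G\le0$ on a subspace of codimension at most $\rho$, so at most $\rho$ eigenvalues are positive. Therefore
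$$\int\psi\le\rho.\tag{8}$$

**Lemma 8.** At every point, $r+\psi\ge\frac32+\pi-\frac14(N-6)$.

*Proof.* We always have $r+\psi\ge2\sqrt{\max(h,0)}$. Except in the very last subcase, we prove the stronger bound $r+\psi\ge\frac32+\pi$.

A point has at most one boosted label. If it has one, Lemma 6 shows that it also has an unboosted label of role $S$.

**Case 1: at least two labels are $\ell$ or $\ell_0$.** Then $\frac32+\pi\le\frac32-3+\frac45+\frac12<0$.

**Case 2: exactly one label is $\ell$ or $\ell_0$.** Now $\frac32+\pi$ is the sum of the other three $\pi_i$.

Suppose the point has a role $S$. Set aside an unboosted label of that role, which has $\alpha_i\ge1$ and $\pi_i\le0$. Consider the remaining two labels.

* If neither has $\pi_i>0$, there is nothing to prove.
* If exactly one does, its $\alpha_i$ is $3/4$ or $1$, and $h\ge\alpha_i-\frac23$. Use $2\sqrt{1/12}>11/20$ or $2\sqrt{1/3}>4/5$.
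* If both do, then $h\ge5/6$. Use $2\sqrt{5/6}>8/5$.

Suppose the point has no role $S$. If the other three roles are all $D$, then $h\ge7/12$, and $2\sqrt{7/12}>3/2$ suffices. Otherwise they are $D,D,I$, by (2). The exceptional label cannot be $\ell$, since $2+2+1+\frac12<N$. So it is $\ell_0$. Then $h\ge1/2$, and $\sqrt2>1$ suffices.

**Case 3: no label is $\ell$ or $\ell_0$, and some role is $S$.** A lone point has labels $\mathsf s^*,\mathsf i,\mathsf i,\mathsf i$. Then $h=1/2$, and $\sqrt2>7/5$ suffices.

For any other point, set aside an unboosted label of role $S$. Let $\alpha',\pi'$ be the sums over the other three labels. Then $h\ge\alpha'$ and $\pi\le\pi'$.

Suppose no label is boosted.

* If $\alpha'=3/4$, use $\sqrt3>\frac32+\frac9{40}$.
* Otherwise $1\le\alpha'\le9/2$ and $\pi'\le\alpha'/2$. On this interval, $2\sqrt{\alpha'}\ge\frac32+\frac12\alpha'$.

Suppose a label is boosted. By Lemma 6, at least two of the three labels have $\alpha_i\ge3/4$.

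* If $\alpha'=3/2$, then $\frac32+\pi'\le\frac32+\frac{31}{40}<\sqrt6$.
* If $\alpha'=7/4$, then $\frac32+\pi'\le\frac32+\frac{21}{20}<\sqrt7$.
* Otherwise $2\le\alpha'\le4$ and $\pi'\le\frac12\alpha'+\frac3{10}$. The inequality $2\sqrt{\alpha'}\ge\frac95+\frac12\alpha'$ holds at both endpoints, and hence throughout by concavity.

**Case 4: no label is $\ell$ or $\ell_0$, and no role is $S$.** Each label of role $D$ has $\pi_i\le\alpha_i-\frac12$, and $\mathsf p_0$ has $\pi_i=\alpha_i-\frac34$. By (2), there are three or four labels of role $D$.

Suppose there are three, so that $5/4\le h\le2$.

* If one is $\mathsf p_0$, then $\frac32+\pi\le h+\frac34\le2\sqrt h$.
* Otherwise $r\le7-N<1$, and so $r+h/r\ge h+1\ge\frac32+\pi$.

Suppose there are four, so that $\frac32+\pi\le h+\frac12$.

* If they are not all $\mathsf f$, then $2\le h\le11/4$, and $2\sqrt h\ge h+\frac12$.
* If all are $\mathsf f$ and some $g_i\le3/2$, then $h=3$ and $r<3/2$. So $r+3/r\ge7/2$.
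* If all are $\mathsf f$ and all $g_i>3/2$, then $h=3$ and $\pi=(r+N)/4$. So $r+3/r\ge3+r/4=\frac32+\pi-\frac14(N-6)$. ∎

To finish, integrate Lemma 8, using $-r=N-8+\sum_i(2-g_i)$ and Lemma 7(3):
$$\int\psi\ \ge\ \sum_i\int(2-g_i+\pi_i)+N\Big(\frac{3N}4-5\Big)\ \ge\ \rho+3+N\Big(\frac{3N}4-5\Big)\ =\ \rho+\frac{(N-6)(3N-2)}4.$$
Since $N>6$, this contradicts (8). Proposition 5(2) follows. ∎

## 6. Many colours: proof of Proposition 5(3)

Suppose a template has weight more than $a+kb$. Scale its weights down, if necessary, so that $a+kb<N\le k(a+b)$. Make every part of weight at most $a+b$ plain, with all roles $D$. Each colour has at most $k$ other parts. By (1), the points having some role $S$ have total weight at most $2k^2a$.

Let $v$ be any other point. Each of its $k$ neighbourhoods has weight at most $a+b$. The weight is at most $b$ unless $v$ has role $D$ in a plain part of that colour. As $N>a+kb$, we have $v\in D(C)\cap D(C')$ for plain parts $C,C'$ of different colours.

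The neighbourhoods of $v$ cover $V$, and their weights sum to less than $N+ka$. The set $D(C)\cap D(C')$ lies in two of them, so it has weight less than $ka$.

Each neighbourhood also has weight at least $N-(k-1)(a+b)>b-ka\ge N/(2k)$. So at most $2k$ parts of each colour can occur as $C$ or $C'$. Therefore
$$kb<N\le2k^2a+\binom k2(2k)^2ka\le3k^5a,$$
contrary to $b\ge3k^4a$. ∎

This completes the proofs of Theorems 1–3.
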